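\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\trasdim}{trasdim}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\wD}{\mathrm{w}\mathfrak{D}}

\title[Property C and decomposition complexity]{Asymptotic property C does not imply finite decomposition complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

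\begin{abstract}
We construct a connected graph with degrees at most $3$ that has asymptotic property C but does not have finite decomposition complexity, even in its weak form. Hence straight finite decomposition complexity, or equivalently Dydak's countable asymptotic dimension, is strictly weaker than finite decomposition complexity. This answers a question of Dranishnikov and Zarichnyi. The transfinite asymptotic dimension of the example is $\omega+1$. That value is the least possible: we prove that every metric space of transfinite asymptotic dimension at most $\omega$ has finite decomposition complexity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\textbf{Finite decomposition complexity} (FDC) was introduced by Guentner, Tessera, and Yu \cite{GTY1} in their work on topological rigidity. Countable linear groups and elementary amenable groups have it \cite{GTY1,GTY2}, and for groups with a finite classifying space it implies the integral Novikov conjecture in algebraic $K$-theory \cite{RTY}.

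FDC can be described by a game. A challenger names a scale $R_1$, and a defender writes the space as the union of two $R_1$-disjoint families of pieces. The challenger then names $R_2$, the defender splits each piece into two $R_2$-disjoint families, and so on. The space has FDC if the defender can always reach a uniformly bounded family of pieces. In \textbf{weak FDC} the defender may use any finite number of families in a round, as long as that number is declared before the scale is named (see \ref{FDCDef}).

A second group of concepts arises if all the scales are disclosed at the start.

\begin{Definition}[Dranishnikov \cite{Dr}]
A metric space has \textbf{asymptotic property C} (APC) if, given $R_1<R_2<\ldots$, it can be covered by finitely many uniformly bounded families $\U_1,\ldots,\U_n$ such that $\U_i$ is $R_i$-disjoint.
\end{Definition}

\begin{Definition}[Dranishnikov--Zarichnyi \cite{DZ}]
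A metric space has \textbf{straight finite decomposition complexity} (sFDC) if the defender can win the FDC game against every sequence $R_1<R_2<\ldots$ that is known in advance.
\end{Definition}

Dydak \cite{Dy} generalized both FDC and sFDC to \textbf{countable asymptotic dimension}. There the scales are again known in advance, and the defender uses $n_i$ families in round $i$, for a sequence $(n_i)$ that depends only on the space. He proved that this condition implies Property A of Yu. Dydak and Virk \cite[Theorem 8.4]{DV} later showed that it is equivalent to sFDC. The concepts are related as follows (see \cite{DZ,RR}):
$$\text{FDC}\implies\text{weak FDC}\implies\text{sFDC}\implies\text{Property A},\qquad \text{APC}\implies\text{sFDC}.$$

Dranishnikov and Zarichnyi introduced sFDC in order to compare APC with FDC, and they left the following open (see the introduction of \cite{DZ}).

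\begin{Problem}\label{MainProblem}
Does sFDC imply FDC? In particular, does APC imply FDC?
\end{Problem}

The problem has a model in classical dimension theory. For metric compacta, the game version of Haver's property C characterizes countable dimension \cite{Bab,DZ}. Pol's compactum \cite{Pol} has property C and is not countable-dimensional, so in topology it does matter whether the scales are known in advance.

We answer both parts of Problem \ref{MainProblem} in the negative, in the setting of bounded geometry. We also locate exactly where the implication breaks down. Spaces with APC are graded by Radul's \textbf{transfinite asymptotic dimension} $\trasdim$ \cite{Ra}; the two values that concern us are explained in \ref{CmDef} and \ref{CmRemark}.

\begin{Theorem}\label{MainResult}
There is a connected graph $X$ with degrees at most $3$ that has asymptotic property C and does not have weak FDC. Moreover, $\trasdim X=\omega+1$.
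\end{Theorem}

\begin{Theorem}\label{OmegaResult}
Every metric space $Y$ with $\trasdim Y\leq\omega$ has FDC, and its decomposition complexity is at most $\omega$.
\end{Theorem}

At the level $\omega+1$ there is no countable bound on complexity even among the spaces that do have FDC (see \ref{RankResult}).

The graph $X$ is assembled from finite blocks. A block is a product of graphs, and each factor is a stretched $1$-skeleton of a simpler block. The factors become high-dimensional in disjoint ranges of scales. A defender who knows the next scale therefore has only one factor to worry about, and this gives APC. A challenger who can react to the defender's move is able to use all the factors. We prove that by a cohomological argument, in which the earlier factors compensate for the cells missing from a later one.

Some ingredients have predecessors. Stretched $1$-skeleta of cubes appear in the example of Wu and Zhu \cite{WZ2} of a space with $\trasdim=\omega+1$. The staggered walls in Lemma \ref{WallLemma} are an idea of Yamauchi \cite{Ya}. Cohomology with compact supports is a familiar tool for coarse separation; see Kapovich and Kleiner \cite{KK}. Theorem \ref{OmegaResult} extends, and reproves, the theorem of Guentner, Tessera, and Yu \cite[Section 4]{GTY2} that finite asymptotic dimension implies FDC.

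\section{Basic concepts}

Here we fix terminology. A \textbf{metric family} is a set of metric spaces, and a space $Y$ is identified with the family $\{Y\}$. Subsets always carry the restricted metric.

\begin{Definition}
A family of subsets of a metric space is \textbf{$R$-disjoint} if points of distinct members are more than $R$ apart. A family is \textbf{uniformly bounded} if the diameters of its members have a common finite bound. An \textbf{$R$-chain} is a finite sequence of points in which consecutive points are at most $R$ apart. The \textbf{$R$-components} of a set are its maximal subsets connected by $R$-chains. They form an $R$-disjoint family.
\end{Definition}

\begin{Definition}[\cite{GTY1,GTY2}]\label{FDCDef}
A metric family $\Q$ is \textbf{$(k,R)$-decomposable} over a metric family $\Q'$ if each member of $\Q$ is covered by $k+1$ $R$-disjoint families of subspaces that belong to $\Q'$.

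Let $\D_0=\wD_0$ consist of the uniformly bounded families. For an ordinal $\alpha>0$, put $\Q\in\wD_\alpha$ if there is $k$ such that, for every $R>0$, $\Q$ is $(k,R)$-decomposable over some family in $\bigcup_{\beta<\alpha}\wD_\beta$. The classes $\D_\alpha$ are defined in the same way with $k=1$.

$\Q$ has \textbf{FDC} if it belongs to some $\D_\alpha$, and the least such $\alpha$ is its \textbf{decomposition complexity}. $\Q$ has \textbf{weak FDC} if it belongs to some $\wD_\alpha$.
\end{Definition}

Since only integer values of $R$ matter, countable ordinals $\alpha$ suffice in both cases.

\begin{Definition}\label{CmDef}
A metric family $\Q$ has \textbf{asymptotic dimension at most $n$} if for every $S>0$ there is $D$ such that each member of $\Q$ is covered by $n+1$ $S$-disjoint families of sets of diameter at most $D$.

$\Q$ has \textbf{property $C_m$} if for every $R>0$ there is $n\ge1$ with the following property: for every $S>0$ there is $D$ such that each member of $\Q$ is covered by $m$ $R$-disjoint families together with $n$ $S$-disjoint families of sets of diameter at most $D$.
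\end{Definition}

\begin{Remark}\label{CmRemark}
Property $C_m$ implies APC: take $R=R_m$ and then $S=R_{m+n}$. For a metric space $Y$ and $m\geq 1$, property $C_m$ is equivalent to $\trasdim Y\leq\omega+(m-1)$; see \cite[Proposition 2.1]{WZ1} and \cite{Or}. We use $\trasdim$ only through this equivalence.
\end{Remark}

\begin{Definition}
Let $r\ge1$. A function $f$ between metric spaces, not necessarily continuous, is an \textbf{$r$-embedding} if
$$r^{-1}d(x,y)-r\leq d(f(x),f(y))\leq r\,d(x,y)+r\quad\text{for all }x,y.$$
\end{Definition}

The composition of an $r$-embedding and an $r'$-embedding is a $2rr'$-embedding.

\begin{Definition}
A \textbf{graph} is a connected simplicial complex of dimension at most $1$, with the path metric in which edges have length $1$. It is \textbf{$T$-subdivided} if it is obtained from another graph by replacing every edge with a path of length $T$. We call these paths \textbf{long edges}, and we call the vertices of the other graph \textbf{nodes}. A point is $T$-subdivided for every $T$.

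A \textbf{complex} is a finite product of finite graphs, with the product cell structure and the maximum metric. The empty product is a point. We write $K^{(p)}$ for the $p$-skeleton of a complex $K$, and $|K|$ for the number of its vertices.
\end{Definition}

Closed cells of a complex $K$ have diameter at most $1$, and $\diam K\leq|K|$.

\begin{Lemma}\label{GraphLemma}
A $T$-subdivided graph is covered by two families of sets of diameter at most $T$ such that distinct members of the same family are at least $T/2$ apart.
\end{Lemma}
\begin{proof}
Take the closed balls of radius $T/4$ about the nodes, and the closed middle halves of the long edges.
\end{proof}

\section{Blocks}

In this section we construct the example. Fix an infinite set $\Lambda\subset\{2,4,8,\ldots\}$.

\begin{Definition}
Let $K$ be a product of $m\ge1$ finite graphs whose degrees are between $1$ and $3$, and let $\rho\in\Lambda$. The \textbf{stretched skeleton} $\Gamma_\rho(K)$ is obtained from $K^{(1)}$ in two steps. First, replace each vertex of degree $d$ by a path with $d$ vertices, and attach the $d$ incident edges to distinct vertices of that path. Second, replace every edge of the resulting graph by a path of length $\rho$.
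\end{Definition}

The graph $\Gamma_\rho(K)$ is $\rho$-subdivided and has degrees at most $3$. Let $q:\Gamma_\rho(K)\to K^{(1)}$ collapse each path introduced in the first step to its vertex and map the other long edges affinely onto the corresponding edges. Every fiber of $q$ is a point or an arc, and
\begin{equation}\label{qEstimate}
d_K(q(x),q(y))\leq d(x,y)\leq 9m^2\rho\,\bigl(d_K(q(x),q(y))+1\bigr).
\end{equation}
To see the second inequality, join $q(x)$ to $q(y)$ in $K^{(1)}$ by a shortest path. Its length $t$ is at most $1+m(d_K(q(x),q(y))+1)$. It contains at most $t+1$ vertices, so it lifts to a path from $x$ to $y$ of length at most $3m\rho(t+1)$. The constant in \eqref{qEstimate} does not depend on the size of $K$, which will be essential.

\begin{Definition}\label{BlockDef}
We define \textbf{$n$-blocks} $K$ and their \textbf{scales} $\rho(K)\in\Lambda$ recursively, for all $n\ge1$ at once. A sequence of blocks $K_1,\ldots,K_n$ is called \textbf{$M$-sparse} if
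$$M<\rho(K_1)\quad\text{and}\quad |K_i|<\rho(K_{i+1})\ \text{ for } i<n.$$
\begin{itemize}
\item[1.] For $\rho\in\Lambda$, the cube $[0,\rho]^n$ is an $n$-block of scale $\rho$. Such blocks are \textbf{elementary}.
\item[2.] If $\rho\in\Lambda$ and $K_1,\ldots,K_n$ is a $\rho$-sparse sequence of $(n+1)$-blocks, then
$$K=\Gamma_\rho(K_1)\times\cdots\times\Gamma_\rho(K_n)$$
is an $n$-block of scale $\rho$. The $K_i$ are its \textbf{children}.
\end{itemize}
Every block arises from finitely many applications of these rules, and we regard that history as part of the block.
\end{Definition}

An $n$-block of scale $\rho$ is thus a product of $n$ finite $\rho$-subdivided graphs with degrees at most $3$. Put $I(K)=[\rho(K),|K|]$. The intervals of the children of $K$ are pairwise disjoint and contained in $I(K)$.

\begin{Definition}\label{XDef}
List all $1$-blocks as $G^1,G^2,\ldots$. The graph $X$ is obtained from the ray $[0,\infty)$ and the graphs $G^j$ by joining, for each $j$, the vertex $2^j$ of the ray by an edge to a vertex of $G^j$ of degree $2$.
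\end{Definition}

The graph $X$ has degrees at most $3$ and contains every $1$-block isometrically. From now on the letter $X$ refers to this graph.

\section{Asymptotic property C}

This section shows that $X$ has property $C_2$. The first lemma expresses the fact that only one factor is troublesome at any given scale.

\begin{Lemma}\label{UnfoldLemma}
For every power of two $T$ there is $h$ with the following property. For every power of two $T'\ge T$ there is $C$ such that each $1$-block admits a $1$-Lipschitz $C$-embedding into a product
\begin{equation}\label{Product}
G\times H_1\times\cdots\times H_h
\end{equation}
of finite graphs with degrees at most $3$, where $G$ is $T$-subdivided and each $H_i$ is $T'$-subdivided.
\end{Lemma}
\begin{proof}
Start with the list whose only entry is the given $1$-block. As long as the list has an entry of scale less than $T$, delete that entry if it is elementary, and replace it by its children otherwise. Scales increase strictly from a block to its children, so an $n$-block that occurs has scale at least $n$. Hence only $n$-blocks with $n<T$ are replaced. The final list has at most $T!$ entries, each with at most $T$ factors and of scale at least $T$. Their intervals are pairwise disjoint.

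At most one entry $K$ satisfies $\rho(K)<T'\leq|K|$. If it exists and is elementary, delete it. If it exists and has children $K_1,\ldots,K_n$, then $T'\in I(K_j)$ for at most one $j$. Set aside the factor $G=\Gamma_{\rho(K)}(K_j)$ for that $j$, and replace $K$ in the list by the remaining children. If no factor has been set aside, let $G$ be a point. In all cases $G$ is $T$-subdivided, because scales are powers of two.

Each entry $K'$ now satisfies $|K'|<T'$ or $\rho(K')\ge T'$. Delete the entries of the first kind. The other entries have at most $h=(T!+T)(T+1)$ factors in total, all of them $T'$-subdivided. These factors, padded with points, are the $H_i$.

Every operation above defines a $1$-Lipschitz map from the old product to the new one. A deletion is the projection along a factor of diameter less than $T'$. A replacement is a product of identities and maps $q$ with $m\leq T+1$ and $\rho<T'$. By \eqref{qEstimate}, each of these maps is a $C'$-embedding with $C'$ depending only on $T$ and $T'$. The number of operations is bounded in terms of $T$, so their composition is the required map.
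\end{proof}

\begin{Lemma}\label{WallLemma}
Let $S>R>0$, and let $T>\max(2R,2)$ be a power of two. There is a power of two $T'\ge T$ such that every product \eqref{Product} as in Lemma \ref{UnfoldLemma} is covered by two $R$-disjoint families and $h2^h$ $S$-disjoint families of sets of diameter at most $T'$.
\end{Lemma}
\begin{proof}
Let $\mathcal A_0,\mathcal A_1$ be the two families covering $G$ that were built in Lemma \ref{GraphLemma}, and put $\mathcal A=\mathcal A_0\cup\mathcal A_1$. Both families are $R$-disjoint. As degrees are at most $3$, there is $N=N(S,T)$ such that fewer than $N$ members of $\mathcal A$ are within distance $S$ of any given member. Choose greedily a function $t:\mathcal A\to\{1,\ldots,N\}$ such that $t(A)\ne t(A')$ whenever $A\ne A'$ and $d(A,A')\leq S$.

Pick $T'\geq T$ with $T'>2(3N+1)S$. Put $H=H_1\times\cdots\times H_h$, and let $\eta_i:H_i\to[0,T'/2]$ be the distance to the set of nodes. Define walls
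$$W_{i,t}=\{y\in H: 3tS\leq\eta_i(y_i)\leq(3t+1)S\},\qquad 1\le t\le N.$$
Let $\mathcal P_t$ be the family of components of $H\setminus\bigcup_iW_{i,t}$. Its members are products of open balls about nodes and open middle parts of long edges. They have diameter at most $T'$, and distinct members are at least $S$ apart. Therefore the two families
$$\{A\times P: A\in\mathcal A_\epsilon,\ P\in\mathcal P_{t(A)}\},\qquad\epsilon=0,1,$$
are $R$-disjoint.

The rest of $G\times H$ is covered by the $h$ families $\mathcal W_i=\{A\times W_{i,t(A)}:A\in\mathcal A\}$. Each $\mathcal W_i$ is $S$-disjoint. Indeed, if $A\neq A'$ and $d(A,A')\leq S$, then $W_{i,t(A)}$ and $W_{i,t(A')}$ are at least $2S$ apart. By Lemma \ref{GraphLemma}, $H$ is covered by $2^h$ $S$-disjoint families of sets of diameter at most $T'$. Intersecting their preimages in $G\times H$ with the members of the $\mathcal W_i$ gives the remaining $h2^h$ families.
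\end{proof}

\begin{Proposition}\label{UpperBound}
$X$ has property $C_2$.
\end{Proposition}
\begin{proof}
Given $R$, fix a power of two $T>\max(2R,2)$ and take $h$ from Lemma \ref{UnfoldLemma}. Given $S$, which we may assume exceeds $R$, take $T'$ from Lemma \ref{WallLemma}. Pull the covers of Lemma \ref{WallLemma} back along the maps of Lemma \ref{UnfoldLemma}. This covers every $G^j$ by two $R$-disjoint and $h2^h$ $S$-disjoint families, with a bound on diameters that is independent of $j$.

The blocks $G^j$ with $2^j>S$ form an $S$-disjoint family, so their covers can be merged. The remainder of $X$ lies within a finite distance of the ray, so it is covered by two $S$-disjoint uniformly bounded families. Thus $n=h2^h+2$ works.
\end{proof}

\section{Absorbing complexes}

We now develop the obstruction to weak FDC. All cochains have coefficients in $\mathbb Z/2$.

A subset $Z$ of a complex $Y$ is \textbf{cellular} if it is open and is a union of open cells. A union of open cells is open exactly when it contains each open cell that has a face in it. Let $C^*(Z)$ be the complex of cellular cochains of $Y$ that vanish on the cells outside $Z$. Its cohomology is $H^*(Y,Y\setminus Z)=H^*_c(Z)$, the cohomology of $Z$ with compact supports. An inclusion $Z\subset Z'$ of open sets induces a map $H_c^*(Z)\to H_c^*(Z')$ by extension by zero.

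\begin{Definition}
Let $\Q$ be a metric family and $r\ge1$. A subset of a complex is \textbf{$(\Q,r)$-small} if it is empty or admits an $r$-embedding into a member of $\Q$.
\end{Definition}

Subsets of $(\Q,r)$-small sets are $(\Q,r)$-small. If every point of $Z'$ is within distance $D$ of a point of a $(\Q,r)$-small set, then $Z'$ is $(\Q,(2D+1)r)$-small.

\begin{Definition}\label{AbsorbDef}
Let $c\ge0$ be an integer. A complex $L$ is \textbf{$(c,r)$-absorbing} for $\Q$ if, for every complex $B$ and every cellular $(\Q,r)$-small set $Z\subset L\times B$, the map
$$H^j_c(Z)\to H^j_c(L\times\pr_B(Z))$$
is zero for all $j\leq c$. We call $L\times\pr_B(Z)$ the \textbf{saturation} of $Z$ along $L$.
\end{Definition}

If $L$ is $(c,r)$-absorbing, then so is $L\times L'$ for every complex $L'$, because the saturation along $L\times L'$ contains the saturation along $L$. An absorbing complex is never itself $(\Q,r)$-small: take $B$ to be a point, $Z=L$, and $j=0$.

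\begin{Lemma}\label{BoundedLemma}
If all members of $\Q$ have diameter at most $D$ and $\rho>r(D+r)$, then $L=[0,\rho]^n$ is $(c,r)$-absorbing for $\Q$ for all $c\geq 0$ and $n\geq 1$.
\end{Lemma}
\begin{proof}
A $(\Q,r)$-small set $Z\subset L\times B$ has diameter less than $\rho$, so it misses $\{v\}\times B$ for some corner $v$ of $L$. A class in $H^*_c(L\times\pr_B(Z))$ that comes from $Z$ therefore restricts to zero on $\{v\}\times\pr_B(Z)$. This restriction is an isomorphism, since $L$ is compact and contractible.
\end{proof}

We will saturate along several factors in turn. Each saturation makes a set less small, and the next definition allows for that.

\begin{Definition}\label{SequenceDef}
Complexes $L_1,\ldots,L_p$ form a \textbf{$(c,r)$-absorbing sequence} for $\Q$ if each $L_i$ is $(c,(2D_i+1)r)$-absorbing for $\Q$, where $D_i=\diam(L_1\times\cdots\times L_{i-1})$.
\end{Definition}

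Given $Z\subset L_1\times\cdots\times L_p\times B$, write $Z^i$ for its saturation along $L_1\times\cdots\times L_i$, with $Z^0=Z$. Suppose the sequence is $(c,r)$-absorbing and $Z$ is cellular and $(\Q,r)$-small. Then $Z^{i-1}$ is cellular and $(\Q,(2D_i+1)r)$-small, so
\begin{equation}\label{Step}
H^j_c(Z^{i-1})\to H^j_c(Z^i)\ \text{ is zero for } j\leq c \text{ and } 1\leq i\leq p.
\end{equation}

The next lemma shows that a decomposition into $k+1$ families costs $k$ degrees.

\begin{Lemma}\label{DecompositionLemma}
Suppose $\Q$ is $(k,2r)$-decomposable over $\Q'$, and $L_1,\ldots,L_{k+1}$ is a $(c+k,3r)$-absorbing sequence for $\Q'$. Then $L=L_1\times\cdots\times L_{k+1}$ is $(c,r)$-absorbing for $\Q$.
\end{Lemma}
\begin{proof}
Let $Z\subset L\times B$ be cellular, and let $f:Z\to Q\in\Q$ be an $r$-embedding. Let $\{Q_a\}$ be a cover of $Q$ by members of $\Q'$ that splits into $k+1$ $2r$-disjoint families. Define $Z_a$ to be the union of the open cells $e$ that have a face $e'\subset Z$, possibly $e'=e$, whose barycenter is sent into $Q_a$ by $f$.

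The sets $Z_a$ are cellular and $(\Q',3r)$-small, and their union is $Z$. Barycenters of two faces of one cell are at most $1$ apart, so their images are at most $2r$ apart. Hence each cell lies in at most $k+1$ of the sets $Z_a$. For a non-empty finite set $A$ of indices put $Z_A=\bigcap_{a\in A}Z_a$. This set is empty if $|A|>k+1$.

Write $Z_A^i$ for $(Z_A)^i$. For $0\leq i\leq k+1$ define a cochain complex $T_i$ by
$$T_i^j=\bigoplus_A C^{j+|A|-1}(Z_A^i),\qquad (\Delta\xi)_A=\delta\xi_A+\sum_{a\notin A}\xi_{A\cup\{a\}}.$$
Then $T_0\subset T_1\subset\cdots\subset T_{k+1}$. The formula $\sigma(\xi)=\sum_a\xi_{\{a\}}$ defines compatible cochain maps $\sigma:T_i\to C^*(Z^i)$.

For $i=0$ the map $\sigma$ induces an isomorphism in cohomology. To see this, filter both complexes by the dimension of cells. The associated graded map is a direct sum over the cells $e\subset Z$, and the summand for $e$ is the augmentation of the chain complex of the simplex with vertex set $\{a:e\subset Z_a\}$. So every class in $H_c^j(Z)$ is represented by $\sigma(\xi)$ for a cocycle $\xi\in T_0^j$.

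Let $j\leq c$. Suppose $\xi\in T_{i-1}^j$ is a cocycle with $\xi_A=0$ whenever $|A|>p$, where $1\leq p\leq k+1$. If $|A|=p$, then $\delta\xi_A=0$ and $\xi_A$ has degree $j+p-1\leq c+k$. By \eqref{Step}, $\xi_A=\delta\zeta_A$ for some $\zeta_A\in C^{j+p-2}(Z_A^i)$. Put $\zeta_A=0$ for $|A|\ne p$. The cocycle $\xi+\Delta\zeta\in T_i^j$ then vanishes at all $A$ with $|A|>p-1$.

Start with $i=1$ and $p=k+1$, and apply this step $k+1$ times. It follows that $\xi$ is a coboundary in $T_{k+1}$. Hence $\sigma(\xi)$ is a coboundary in $C^*(Z^{k+1})$, and $Z^{k+1}=L\times\pr_B(Z)$.
\end{proof}

The following lemma is the central one. It replaces an absorbing complex by its stretched skeleton with no loss of degree, at the price of extra factors that only need to absorb one degree less.

\begin{Lemma}\label{SkeletonLemma}
Given $r\ge1$, $m\ge1$, and $\rho\in\Lambda$, there is $s=s(r,m,\rho)$ with the following property. Let $c\ge0$, and suppose that
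\begin{itemize}
\item[a.] $L_1,\ldots,L_c$ is a $(c-1,s)$-absorbing sequence for $\Q$, with product $L$ (if $c=0$, this condition is void and $L$ is a point),
\item[b.] $K$ is an $m$-block that is $(c,(2\diam L+1)s)$-absorbing for $\Q$.
\end{itemize}
Then $L\times\Gamma_\rho(K)$ is $(c,r)$-absorbing for $\Q$.
\end{Lemma}
\begin{proof}
Put $G=\Gamma_\rho(K)$. Let $Z\subset L\times G\times B$ be cellular and $(\Q,r)$-small, and let $u\in H_c^j(Z)$ with $j\leq c$. For each open cell $e$ of $K$ put
$$U_e=\{(l,b)\in L\times B:(l,g,b)\in Z\text{ for some }g\in q^{-1}(\bar e)\}.$$
These sets are cellular, and $U_e\subset U_{e'}$ if $e$ is a face of $e'$. Therefore
$$W=\bigcup_e\{(l,y,b): y\in e,\ (l,b)\in U_e\}$$
is a cellular subset of $L\times K\times B$. Note that $\pr_B(W)=\pr_B(Z)$.

Send each $(l,y,b)\in W$ to a point $(l,g,b)\in Z$ with $d(q(g),y)\leq1$. By \eqref{qEstimate} this map is a $27m^2\rho$-embedding. Hence $W$ is $(\Q,s)$-small for $s=54m^2\rho r$. So is each $U_e$, since it is isometric to a slice of $W$.

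Let $W^i$ and $U_e^i$ be the saturations along $L_1\times\cdots\times L_i$. Let $W^i[p]$ be the part of $W^i$ that lies over $K^{(p)}$. The map $\hat q=\mathrm{id}\times q\times\mathrm{id}$ restricts to a proper surjection from the open set $\widetilde Z=\hat q^{-1}(W^0[1])$ onto $W^0[1]$. Its fibers are contractible, so by the Vietoris--Begle theorem it induces an isomorphism on $H_c^*$. Since $Z\subset\widetilde Z$, the image of $u$ in $H_c^j(\widetilde Z)$ equals $\hat q^*u_1$ for some $u_1\in H_c^j(W^0[1])$.

\medskip
\textbf{Claim}: The image of $u_1$ in $H_c^j(W^c[1])$ is the restriction of a class $v\in H^j_c(W^c)$.

\textbf{Proof of Claim}: The set $W^i[p+1]\setminus W^i[p]$ is the disjoint union of the products $e\times U_e^i$ over the open $(p+1)$-cells $e$ of $K$. Each such $e$ is homeomorphic to $\mathbb R^{p+1}$. So there are exact sequences
$$H_c^j(W^i[p+1])\to H_c^j(W^i[p])\to\bigoplus_{\dim e=p+1}H_c^{j-p}(U_e^i),$$
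and they are natural with respect to increasing $i$.

Suppose $1\leq p\leq c$ and $u_p\in H_c^j(W^{p-1}[p])$ has been constructed. As $j-p\leq c-1$, the maps $H_c^{j-p}(U_e^{p-1})\to H_c^{j-p}(U_e^p)$ are zero by \eqref{Step}. Therefore the image of $u_p$ in $H_c^j(W^p[p])$ is the restriction of a class $u_{p+1}\in H_c^j(W^p[p+1])$. In this way we reach $u_{c+1}\in H_c^j(W^c[c+1])$.

For $p>c$ the last term of the exact sequence is zero, because $j-p<0$. Hence $u_{c+1}$ extends over all the remaining skeleta, which proves the Claim.

\medskip
The set $W^c$ is $(\Q,(2\diam L+1)s)$-small, and its saturation along $K$ is $L\times K\times\pr_B(Z)$. By b., $v$ maps to zero in $H_c^j(L\times K\times\pr_B(Z))$. Restricting, we see that $u_1$ maps to zero in $H_c^j(L\times K^{(1)}\times\pr_B(Z))$. Pulling back by $\hat q$ shows that $u$ maps to zero in $H_c^j(L\times G\times\pr_B(Z))$.
\end{proof}

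\begin{Definition}
A class $\B$ of blocks is \textbf{$c$-absorbing} for $\Q$ if, for all $r\geq 1$ and $M$, it contains a block of scale greater than $M$ that is $(c,r)$-absorbing for $\Q$.
\end{Definition}

Define $\ell(0)=1$ and $\ell(c)=c\,\ell(c-1)+1$ for $c\ge1$.

\begin{Proposition}\label{SparseProposition}
Let $\B$ be a class of $m$-blocks that is $c$-absorbing for $\Q$. For all $\rho\in\Lambda$, $r\ge1$, $M$, and $n\ge\ell(c)$, there is an $M$-sparse sequence $K_1,\ldots,K_n$ in $\B$ such that $\Gamma_\rho(K_1)\times\cdots\times\Gamma_\rho(K_n)$ is $(c,r)$-absorbing for $\Q$.
\end{Proposition}
\begin{proof}
The class $\B$ has blocks of arbitrarily large scale, and extra factors preserve absorption. So it is enough to treat $n=\ell(c)$. We use induction on $c$. Take $s=s(r,m,\rho)$ from Lemma \ref{SkeletonLemma}. This number is fixed before any block is chosen.

If $c>0$, then $\B$ is also $(c-1)$-absorbing, and we apply the inductive hypothesis $c$ times to choose $L_1,\ldots,L_c$ in that order. When choosing $L_i$, replace $r$ by $(2D_i+1)s$, with $D_i$ as in \ref{SequenceDef}. For $i>1$, also replace $M$ by the number of vertices of the last block chosen. The result is a $(c-1,s)$-absorbing sequence, built from an $M$-sparse sequence of $c\,\ell(c-1)$ blocks. If $c=0$, nothing is chosen at this stage.

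Finally, choose $K\in\B$ that satisfies \ref{SkeletonLemma}b and whose scale is large enough to continue the $M$-sparse sequence. Lemma \ref{SkeletonLemma} completes the proof.
\end{proof}

\section{Spaces of transfinite asymptotic dimension at most $\omega$}

In this section we prove Theorem \ref{OmegaResult}. The metric spaces here are arbitrary. The idea is to place two barriers, one of each color, near the boundary of every member of a sequence of coarser and coarser families. Barriers of different levels are arranged to be disjoint.

\begin{Proposition}\label{BarrierProposition}
Let $\Q$ be a metric family, $R>0$, and $n\ge1$. Suppose that for every $S>0$ there is $D$ such that each member of $\Q$ is covered by one $R$-disjoint family and $n$ $S$-disjoint families of sets of diameter at most $D$. Then $\Q$ is $(1,R)$-decomposable over a family of asymptotic dimension at most $n-1$.
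\end{Proposition}
\begin{proof}
Define numbers recursively for $j\ge1$ by
$$E_j=\sum_{i<j}D_i,\qquad a_j=E_j+R,\qquad S_j=12a_j+j,$$
where $D_j$ is the bound that the hypothesis provides for $S=S_j$.

Fix $Y\in\Q$, and for each $j$ fix a cover of $Y$ corresponding to $S_j$. Let $\U_j$ be its $R$-disjoint family. After passing to $R$-components, we may assume that each member of $\U_j$ is connected by $R$-chains. Put $F_j=Y\setminus\bigcup\U_j$ and $h_j(x)=d(x,F_j)$, with the convention $d(x,\emptyset)=\infty$. An $R$-chain that misses $F_j$ lies in a single member of $\U_j$.

Let $p_j:Y\to Y$ collapse each member of $\U_j$ to one of its points and fix $F_j$ pointwise. Put $\pi_1=\mathrm{id}$, $\pi_{j+1}=p_j\circ\pi_j$, and $g_j=h_j\circ\pi_j$. Every $x$ is joined to $\pi_j(x)$ by an $R$-chain that stays within distance $E_j$ of $x$. In particular, $h_j-E_j\leq g_j\leq h_j+E_j$.

For $\epsilon=0,1$ define the barrier
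$$\Sigma_{j,\epsilon}=\{x\in Y: g_j(x)\leq(2+2\epsilon)a_j<g_j(y)\text{ for some }y\text{ with }d(x,y)\leq R\}.$$

\textbf{Claim}: The sets $\Sigma_{j,\epsilon}$ are pairwise disjoint.

\textbf{Proof of Claim}: Since $h_j$ is $1$-Lipschitz, we have $a_j<h_j\leq3a_j$ on $\Sigma_{j,0}$ and $3a_j<h_j\leq5a_j$ on $\Sigma_{j,1}$. It remains to show that $h_j\leq a_j$ on $\Sigma_{i,\epsilon}$ when $i>j$.

Suppose $h_j(x)>a_j$ and $d(x,y)\leq R$. There is an $R$-chain from $\pi_j(x)$ through $x$ and $y$ to $\pi_j(y)$ that stays within distance $a_j$ of $x$. It misses $F_j$, so $\pi_{j+1}(x)=\pi_{j+1}(y)$. Hence $g_i(x)=g_i(y)$ for all $i>j$, and $x\notin\Sigma_{i,\epsilon}$. This proves the Claim.

\medskip
Put $Y_1=\bigcup_j\Sigma_{j,0}$ and $Y_0=Y\setminus Y_1$. By the Claim, $Y_\epsilon$ misses $\Sigma_{j,\epsilon}$ for all $j$. Let $P$ be an $R$-component of $Y_\epsilon$, and fix $j$. Since $P$ misses $\Sigma_{j,\epsilon}$, one of two cases occurs.

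\textbf{Case 1}: $g_j>(2+2\epsilon)a_j$ on all of $P$. Then $P$ misses $F_j$, so $\diam P\leq D_j$.

\textbf{Case 2}: $g_j\leq(2+2\epsilon)a_j$ on all of $P$. Then $h_j\leq5a_j$ on $P$. Take the $n$ $S_j$-disjoint families that cover $F_j$, and replace their members by their $6a_j$-neighborhoods. This gives $n$ $j$-disjoint families that cover $P$.

In both cases $P$ is covered by $n$ $j$-disjoint families of sets of diameter at most $D_j+12a_j$. This bound depends on neither $P$ nor $Y$. So the family of all such components $P$ has asymptotic dimension at most $n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{OmegaResult}]
A family of asymptotic dimension $0$ belongs to $\D_1$. A family of asymptotic dimension at most $n$, where $n\ge1$, satisfies the hypothesis of \ref{BarrierProposition} for every $R$. By induction it belongs to $\D_{n+1}$.

If $\trasdim Y\leq\omega$, then $Y$ has property $C_1$. By \ref{BarrierProposition}, for every $R$ it is $(1,R)$-decomposable over a family of finite asymptotic dimension. Hence $Y\in\D_\omega$.
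\end{proof}

\section{Countable asymptotic dimension and decomposition complexity}

It remains to carry out a transfinite induction. We keep track of the ordinals, because that also produces examples of arbitrarily large complexity.

\begin{Definition}
For every countable ordinal $\beta>0$, fix finite sets $\Phi(\beta,\rho)\subset[0,\beta)$ that are non-decreasing in $\rho\in\Lambda$ and have union $[0,\beta)$. Let $\B_n(0)$ be the class of elementary $n$-blocks. For $\beta>0$, let $\B_n(\beta)$ consist of the non-elementary $n$-blocks $K$ for which there is $\gamma\in\Phi(\beta,\rho(K))$ such that all children of $K$ belong to $\B_{n+1}(\gamma)$.
\end{Definition}

\begin{Lemma}\label{DescentLemma}
Suppose $\gamma<\beta$ and $n\ge\ell(c)$. If $\B_{n+1}(\gamma)$ is $c$-absorbing for $\Q$, then so is $\B_n(\beta)$.
\end{Lemma}
\begin{proof}
Given $r$ and $M$, pick $\rho\in\Lambda$ with $\rho>M$ and $\gamma\in\Phi(\beta,\rho)$. Proposition \ref{SparseProposition} provides a $\rho$-sparse sequence $K_1,\ldots,K_n$ in $\B_{n+1}(\gamma)$ such that $\prod_i\Gamma_\rho(K_i)$ is $(c,r)$-absorbing. This product is a block in $\B_n(\beta)$ of scale $\rho$.
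\end{proof}

\begin{Theorem}\label{InductionTheorem}
Let $\alpha$ be a countable ordinal and $\Q\in\wD_\alpha$. Then $\B_n(\omega\cdot(\alpha+1))$ is $c$-absorbing for $\Q$ for all $c\ge0$ and $n\ge\ell(c)$.
\end{Theorem}
\begin{proof}
We use induction on $\alpha$, for all $\Q$, $c$, and $n$ simultaneously. Fix $\Q$ and $c$.

\medskip
\textbf{Claim}: $\B_N(\omega\cdot\alpha+1)$ is $c$-absorbing for $\Q$ for all sufficiently large $N$.

\textbf{Proof of Claim}: For $\alpha=0$ this follows from Lemmas \ref{BoundedLemma} and \ref{DescentLemma}. Let $\alpha>0$, take $k$ as in Definition \ref{FDCDef}, and let $N\ge(k+1)\ell(c+k)$. Write $N=N_1+\cdots+N_{k+1}$ with all $N_i\ge\ell(c+k)$.

Let $r$ and $M$ be given. There are $\alpha'<\alpha$ and $\Q'\in\wD_{\alpha'}$ such that $\Q$ is $(k,2r)$-decomposable over $\Q'$. Put $\gamma=\omega\cdot(\alpha'+1)$, so that $\gamma\leq\omega\cdot\alpha$. By the inductive hypothesis, $\B_{N+1}(\gamma)$ is $(c+k)$-absorbing for $\Q'$. Pick $\rho\in\Lambda$ with $\rho>M$ and $\gamma\in\Phi(\omega\cdot\alpha+1,\rho)$.

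Apply Proposition \ref{SparseProposition} $k+1$ times in succession to obtain a $(c+k,3r)$-absorbing sequence $L_1,\ldots,L_{k+1}$ for $\Q'$. Here $L_i$ is a product of $N_i$ graphs $\Gamma_\rho(K)$ with $K\in\B_{N+1}(\gamma)$. Start the first sparse sequence above $\rho$, and start each later one above the number of vertices of the last block chosen. The $N$ blocks then form a $\rho$-sparse sequence.

Therefore $L_1\times\cdots\times L_{k+1}$ is a block in $\B_N(\omega\cdot\alpha+1)$ of scale $\rho$. By Lemma \ref{DecompositionLemma} it is $(c,r)$-absorbing for $\Q$. This proves the Claim.

\medskip
Given $n\ge\ell(c)$, pick $N>n$ for which the Claim holds. Repeated use of Lemma \ref{DescentLemma} shows that $\B_{n+1}(\omega\cdot\alpha+(N-n))$ is $c$-absorbing for $\Q$. One more application gives the same for $\B_n(\omega\cdot(\alpha+1))$.
\end{proof}

\begin{Corollary}\label{LowerBound}
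Let $\alpha$ be a countable ordinal. A metric space $Y$ that contains an isometric copy of every block in $\B_1(\omega\cdot(\alpha+1))$ does not belong to $\wD_\alpha$.
\end{Corollary}
\begin{proof}
Suppose it does. As $\ell(0)=1$, Theorem \ref{InductionTheorem} gives a block $K$ in that class which is $(0,1)$-absorbing for $\{Y\}$. But $K$ is $(\{Y\},1)$-small, so the identity map of $H^0(K)=\mathbb Z/2$ is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainResult}]
The graph $X$ of Definition \ref{XDef} has property $C_2$ by Proposition \ref{UpperBound}. So it has APC, and $\trasdim X\leq\omega+1$. It contains all $1$-blocks isometrically. By Corollary \ref{LowerBound} it belongs to no $\wD_\alpha$ with $\alpha$ countable, so it does not have weak FDC. Theorem \ref{OmegaResult} now gives $\trasdim X>\omega$.
\end{proof}

\begin{Corollary}
There is a discrete metric space of bounded geometry that has APC, sFDC, and countable asymptotic dimension, but has neither FDC nor weak FDC.
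\end{Corollary}
\begin{proof}
Take the vertex set of $X$. It inherits APC, which implies sFDC \cite{DZ} and hence countable asymptotic dimension \cite{Dy}. It is coarsely equivalent to $X$, so it does not have weak FDC.
\end{proof}

\begin{Corollary}\label{RankResult}
For every countable ordinal $\alpha$ there is a graph $X_\alpha$ with degrees at most $3$ such that $\trasdim X_\alpha\leq\omega+1$, $X_\alpha$ has FDC, and $X_\alpha\notin\wD_\alpha$.
\end{Corollary}
\begin{proof}
Let $X_\alpha\subset X$ consist of the ray and the blocks in $\B_1(\omega\cdot(\alpha+1))$, with their attaching edges. In view of \ref{UpperBound} and \ref{LowerBound}, only FDC needs proof. We use the following standard facts \cite[Section 3.1]{GTY2}. If $\Q$ and $\Q'$ have FDC, then so do $\Q\cup\Q'$ and $\{Q\times Q':Q\in\Q,\ Q'\in\Q'\}$. So does any family whose members admit $r$-embeddings into members of $\Q$ for a fixed $r$.

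We show by induction on $\beta$ that each family $\B_n(\beta)$ has FDC. For $\beta=0$ it has finite asymptotic dimension. For $\beta>0$ it suffices to treat the family of all factors $\Gamma_\rho(K)$ of its members. Given $R$, fix a power of two $T>2R$. By Lemma \ref{GraphLemma}, the factors with $\rho\ge T$ are $(1,R)$-decomposable over a uniformly bounded family. By \eqref{qEstimate}, the factors with $\rho<T$ admit $r$-embeddings, for a fixed $r$, into members of finitely many families $\B_{n+1}(\gamma)$ with $\gamma<\beta$. They therefore form a family with FDC, and we decompose them trivially. This completes the induction.

Finally, for each $R$, the graph $X_\alpha$ is the union of an $R$-disjoint family of blocks from $\B_1(\omega\cdot(\alpha+1))$ and one set of asymptotic dimension at most $1$. Hence it has FDC.
\end{proof}

\begin{Remark}
The example can be given volume growth as close to polynomial as desired. For $t\ge2$, let $b(Y,t)$ be the largest number of closed cells of $Y$ that meet a ball of radius $t$. This quantity is submultiplicative under products. Let $G$ be a factor of an $n$-block of scale $\rho$. If $G$ is a path or $\rho>2t$, then $b(G,t)=O(t)$. Otherwise $G=\Gamma_\rho(K)$ with $\rho\leq2t$, and the map $q$ gives $b(G,t)\leq12(n+1)\rho\, b(K,t)$.

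This recursion has depth at most $m(t)=|\Lambda\cap[1,2t]|$, and a ball of radius $t$ in $X$ meets $O(t)$ blocks. Hence $b(X,t)\leq t^{e(m(t))}$ for a function $e$ that does not depend on $\Lambda$. Given any function $\varphi(t)\to\infty$, a sufficiently sparse $\Lambda$ therefore yields $b(X,t)\leq t^{\varphi(t)}$ for all large $t$. Polynomial growth itself is impossible, since it implies finite asymptotic dimension \cite{Pa}.
\end{Remark}

Our example is not a Cayley graph, and our obstruction does not distinguish FDC from weak FDC. The following two questions are therefore not settled here.

\begin{Problem}
Is there a finitely generated group that has APC, or sFDC, but not FDC?
\end{Problem}

\begin{Problem}
Does weak FDC imply FDC?
\end{Problem}

\begin{thebibliography}{99}

\bibitem{Bab} L. Babinkostova, \emph{Selective screenability game and covering dimension}, Topology Proc. 29 (2005), 13--17.

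\bibitem{Dr} A. Dranishnikov, \emph{Asymptotic topology}, Russian Math. Surveys 55 (2000), 1085--1129.

\bibitem{DZ} A. Dranishnikov and M. Zarichnyi, \emph{Asymptotic dimension, decomposition complexity, and Haver's property C}, Topology Appl. 169 (2014), 99--107.

\bibitem{Dy} J. Dydak, \emph{Coarse amenability and discreteness}, J. Aust. Math. Soc. 100 (2016), 65--77.

\bibitem{DV} J. Dydak and \v{Z}. Virk, \emph{Preserving coarse properties}, Rev. Mat. Complut. 29 (2016), 191--206.

\bibitem{GTY1} E. Guentner, R. Tessera, and G. Yu, \emph{A notion of geometric complexity and its application to topological rigidity}, Invent. Math. 189 (2012), 315--357.

\bibitem{GTY2} E. Guentner, R. Tessera, and G. Yu, \emph{Discrete groups with finite decomposition complexity}, Groups Geom. Dyn. 7 (2013), 377--402.

\bibitem{KK} M. Kapovich and B. Kleiner, \emph{Coarse Alexander duality and duality groups}, J. Differential Geom. 69 (2005), 279--352.

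\bibitem{Or} K. Orzechowski, \emph{APD profiles and transfinite asymptotic dimension}, arXiv:1908.11620.

\bibitem{Pa} P. Papasoglu, \emph{Polynomial growth and asymptotic dimension}, Israel J. Math. 255 (2023), 985--1000.

\bibitem{Pol} R. Pol, \emph{A weakly infinite-dimensional compactum which is not countable-dimensional}, Proc. Amer. Math. Soc. 82 (1981), 634--636.

\bibitem{Ra} T. Radul, \emph{On transfinite extension of asymptotic dimension}, Topology Appl. 157 (2010), 2292--2296.

\bibitem{RR} D. A. Ramras and B. W. Ramsey, \emph{Extending properties to relatively hyperbolic groups}, arXiv:1410.0060.

\bibitem{RTY} D. A. Ramras, R. Tessera, and G. Yu, \emph{Finite decomposition complexity and the integral Novikov conjecture for higher algebraic $K$-theory}, J. Reine Angew. Math. 694 (2014), 129--178.

\bibitem{WZ1} Y. Wu and J. Zhu, \emph{Classification of metric spaces with infinite asymptotic dimension}, Topology Appl. 238 (2018), 90--101.

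\bibitem{WZ2} Y. Wu and J. Zhu, \emph{A metric space with its transfinite asymptotic dimension $\omega+1$}, arXiv:1908.00434.

\bibitem{Ya} T. Yamauchi, \emph{Asymptotic property C of the countable direct sum of the integers}, Topology Appl. 184 (2015), 50--53.

\end{thebibliography}

\end{document}
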